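\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\setlist{noitemsep}

\title{Rigidity of equivariant concentration}
\author{Claude}
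\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second-countable topological group with a compatible right-invariant metric $d$, and let $(\mu_n)_{n\in\N}$ be Borel probability measures on $G$ converging to invariance. We prove that, if $(G,d,\mu_n)_{n\in\N}$ concentrates to a fully supported $mm$-space $X$, then the universal minimal flow of $G$ is a compact metrizable group $K$, and $X$ is a product $K\times Z$ that embeds equivariantly into the Samuel compactification of $G$. This removes both compactness assumptions from Schneider's equivariant concentration theorem and identifies the limit. Every pair $(K,Z)$ occurs. A Polish group carries such a sequence if and only if it has a closed cocompact normal subgroup carrying a L\'evy sequence that converges to invariance. We also treat non-metrizable groups, and we show that whirly amenability cannot replace the L\'evy condition, even for abelian groups with a dense chain of finite subgroups.
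\end{abstract}

\maketitle

\section{Introduction}

Measure concentration entered topological dynamics with the theorem of Gromov and Milman~\cite{GromovMilman} that L\'evy groups are extremely amenable. Glasner, Tsirelson and Weiss~\cite{GTW} later showed that such groups are even \emph{whirly amenable}: they are amenable, and every invariant measure on one of their flows is supported on fixed points. Pestov~\cite{Pestov10} observed that compact subgroups are inessential here, and that any L\'evy net of measures converging to invariance gives the same conclusion.

In terms of Gromov's observable distance~\cite{Gromov99}, a L\'evy family is a sequence of $mm$-spaces converging to a point. Giordano and Pestov~\cite[Section~7]{GiordanoPestov} proposed to use convergence to non-trivial spaces as a tool for finding universal minimal flows. The strongest general result in this direction known to us is due to Schneider~\cite[Theorem~1.1]{Schneider}, and it settled a conjecture of Pestov~\cite[Conjecture~7.4.26]{PestovBook}. It states that, if \emph{compactly supported} measures on a second-countable group $G$ converge to invariance and concentrate to a fully supported \emph{compact} $mm$-space, then this space embeds into the Samuel compactification $\mathrm S(G)$, with an invariant push-forward measure. Schneider~\cite{Dissipation} subsequently proved that this never happens if $G$ has an open subgroup of infinite index. These results do not say which groups and which flows do occur. Our main theorem dispenses with the two compactness assumptions and describes the limit. We write $\pi\colon G\to \mathrm bG$ for the Bohr compactification of $G$, and $m_K$ for the normalized Haar measure of a compact group $K$.

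\begin{thm}\label{theorem:structure}
Let $G$ be a second-countable topological group with a compatible right-invariant metric $d$, and let $(\mu_n)_{n\in\N}$ be Borel probability measures on $G$ such that
\begin{itemize}[leftmargin=11mm]
\item[\textnormal{(A)}] $(\mu_n)_{n\in\N}$ converges to invariance in the mass transportation distance over $d$,
\item[\textnormal{(B)}] $(G,d,\mu_n)_{n\in\N}$ concentrates to a fully supported $mm$-space $(X,d_X,\mu_X)$.
\end{itemize}
Then the following hold.
\begin{itemize}[leftmargin=11mm]
\item[$(1)$] The compact group $K\defeq \mathrm bG$ is metrizable, and it is the universal minimal flow of $G$.
\item[$(2)$] There are a closed set $Z\subseteq X$, a Borel probability measure $\zeta$ on $Z$, and a homeomorphism $\Theta\colon K\times Z\to X$ with $\Theta_*(m_K\otimes\zeta)=\mu_X$. All the maps $\Theta(\cdot,z)$ are isometric for a compatible right-invariant metric $d_K$ on $K$ that depends only on $(G,d)$.
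\item[$(3)$] There is a topological embedding $\psi\colon X\to\mathrm S(G)$ with $g\psi(\Theta(k,z))=\psi(\Theta(\pi(g)k,z))$ for all $g\in G$, $k\in K$, $z\in Z$. In particular, $\psi(X)$ and $\psi_*(\mu_X)$ are $G$-invariant.
\end{itemize}
\end{thm}

The theorem applies in the setting of Pestov's conjecture, where the $\mu_n$ are the Haar measures of an increasing sequence of compact subgroups with dense union. It shows that the limit is the universal minimal flow times a space with trivial action. It also shows that concentration can never produce a minimal flow other than a compact group. The description cannot be narrowed: every compact metrizable group $K$ occurs together with every Polish space $Z$ and every fully supported $\zeta$ (Proposition~\ref{proposition:all.limits}). Nor can (B) be relaxed to the Cauchy property. In that case all invariant measures still have discrete spectrum (Proposition~\ref{proposition:cauchy}), but (1) may fail (Example~\ref{example:cauchy}).

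Our second theorem determines the groups in question. It involves \emph{partial concentration} (Definition~\ref{definition:partial}), a weakening of (B) which asks that, at each scale, some positive fraction of the mass be concentrated.

\begin{thm}\label{theorem:groups}
Let $G$ be a Polish group with a compatible right-invariant metric $d$. The following are equivalent.
\begin{itemize}[leftmargin=11mm]
\item[$(1)$] Some sequence satisfying \textnormal{(A)} concentrates partially.
\item[$(2)$] Some sequence satisfying \textnormal{(A)} concentrates to an $mm$-space.
\item[$(3)$] Some sequence satisfying \textnormal{(A)} concentrates to $\mathrm bG$, equipped with its Haar measure and a compatible right-invariant metric.
\item[$(4)$] There is a closed normal subgroup $N$ of $G$ such that $G/N$ is compact and $N$ carries a L\'evy sequence of Borel probability measures converging to invariance over $N$.
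\end{itemize}
In this case, $(4)$ holds with $N=\ker\pi$.
\end{thm}

Partial concentration makes sense in any uniform space. Both theorems rest on the following result, which provides an extension to groups with non-metrizable universal minimal flow, as asked for in~\cite[Remark~5.8]{Schneider}.

\begin{thm}\label{theorem:rigidity}
Let $G$ be a topological group carrying a net of tight Borel probability measures that UEB-converges to invariance and concentrates partially.
\begin{itemize}[leftmargin=11mm]
\item[$(1)$] On the support of any invariant regular Borel probability measure on a $G$-flow, the action of $G$ extends to a continuous action of $\mathrm bG$.
\item[$(2)$] $\mathrm bG$ is the universal minimal flow of $G$.
\item[$(3)$] If $G$ is metrizable, then so is $\mathrm bG$. If $G$ is Polish, then $\pi$ is open and onto.
\end{itemize}
\end{thm}

One would like these dynamical conclusions to characterize the groups of Theorem~\ref{theorem:groups}. They do not. A simple counterexample is $\mathrm{Homeo}_+[0,1]$ (Remark~\ref{remark:homeo}), and our last theorem shows that the converse fails even for abelian groups in the setting of Pestov's conjecture.

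\begin{thm}\label{theorem:exotic}
There is an abelian Polish group $G$, containing an increasing sequence of finite subgroups with dense union, such that $G$ has no non-trivial continuous unitary representation and no L\'evy net on $G$ UEB-converges to invariance. In particular, $G$ is whirly amenable, but no sequence converging to invariance over $G$ concentrates to an $mm$-space.
\end{thm}

Extremely amenable groups that have a dense chain of compact subgroups and are not L\'evy groups were found by Farah and Solecki~\cite{FarahSolecki}, and recently by Cacciatori, Shioya, Ursino and Yokota~\cite{CSUY}. Being a L\'evy group is a condition on Haar measures of compact subgroups, whereas Theorem~\ref{theorem:exotic} excludes all almost invariant measures.

The article is organized as follows. Section~\ref{section:concentration} fixes notation and introduces partial concentration. Theorems~\ref{theorem:rigidity}, \ref{theorem:structure} and~\ref{theorem:groups} are proved in Sections~\ref{section:rigidity}, \ref{section:structure} and~\ref{section:converse}, respectively. Section~\ref{section:sharpness} concerns the sharpness of Theorem~\ref{theorem:structure}, and Section~\ref{section:exotic} contains the proof of Theorem~\ref{theorem:exotic}.

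\section{Metrics, measures, and partial concentration}\label{section:concentration}

We abbreviate $\mu(f)\defeq\int f\,d\mu$ and $t_+\defeq\max\{t,0\}$. For a metric space $(M,d)$, let $\Lip_\ell(M)$ be the set of real $\ell$-Lipschitz functions on $M$, and let $\Lip_\ell^r(M)$ consist of those with $\Vert f\Vert_\infty\le r$. Functions on a subspace of $M$ extend to $M$ with the same $\ell$ and $r$. The \emph{mass transportation distance} of two Borel probability measures is
\[
d_{\mathrm{MT}}(\mu,\nu)\defeq\sup\{\vert\mu(f)-\nu(f)\vert \mid f\in\Lip_1^1(M)\}.
\]
It metrizes weak convergence if $M$ is separable. A set of real functions on a uniform space is \emph{UEB} if it is uniformly bounded and uniformly equicontinuous.

\begin{lem}[{\cite[Lemma~3.5]{Schneider}}]\label{lemma:lipschitz}
If $H$ is a UEB set on a metric space $M$ and $\epsilon>0$, then there is $\ell\ge1$ such that every member of $H$ is within uniform distance $\epsilon$ of $\Lip_\ell^\ell(M)$.
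\end{lem}

An \emph{$mm$-space} is a complete separable metric space with a Borel probability measure. An incomplete space is tacitly replaced by its completion. This is harmless, since Lipschitz functions and Borel maps into Polish spaces extend. A \emph{parametrization} of an $mm$-space is a Borel map from $[0,1)$ that sends Lebesgue measure to the given measure. Put
\[
\mathrm{me}_\mu(f,h)\defeq\inf\{\epsilon>0\mid\mu(\{\vert f-h\vert>\epsilon\})\le\epsilon\}.
\]
The \emph{observable distance} $d_{\mathrm{conc}}(X,Y)$ is the infimum, over all parametrizations $\phi$ of $X$ and $\chi$ of $Y$, of the Hausdorff $\mathrm{me}$-distance between $\Lip_1(X)\circ\phi$ and $\Lip_1(Y)\circ\chi$. It is a pseudo-metric, and convergence with respect to it is called \emph{concentration}. Restricting a measure to its support does not change $d_{\mathrm{conc}}$, so (B) includes the situation of~\cite{Schneider}.

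\begin{thm}[{\cite[Corollary~5.35]{Shioya}}]\label{theorem:shioya}
A sequence of $mm$-spaces $(X_n,d_n,\mu_n)$ concentrates to $(X,d_X,\mu_X)$ if and only if there are Borel maps $p_n\colon X_n\to X$ such that $(p_n)_*(\mu_n)\to\mu_X$ weakly and the Hausdorff $\mathrm{me}_{\mu_n}$-distance between $\Lip_1(X)\circ p_n$ and $\Lip_1(X_n)$ tends to $0$.
\end{thm}

By scaling and truncating, such maps satisfy, for all $\ell,r>0$,
\begin{equation}\label{eq:hausdorff}
\text{the Hausdorff distance of $\Lip_\ell^r(X)\circ p_n$ and $\Lip_\ell^r(X_n)$ in $L^1(\mu_n)$ tends to $0$.}
\end{equation}

\begin{remark}\label{remark:perturbation}
Let $\mu_n$ be Borel probability measures on a separable metric space $(M,d)$, and let $r_n\colon M\to M$ be Borel maps with $\int\min\{1,d(x,r_n(x))\}\,d\mu_n(x)\to0$. By Lemma~\ref{lemma:lipschitz}, $\sup_{f\in H}\mu_n(\vert f\circ r_n-f\vert)\to0$ for every UEB set $H$. Comparing a parametrization $\phi$ with $r_n\circ\phi$, we also see that the observable distance between $(M,d,\mu_n)$ and $(M,d,(r_n)_*(\mu_n))$ tends to $0$. Such maps $r_n$ can always be found with finite range in a prescribed dense subset of $M$.
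\end{remark}

\begin{definition}\label{definition:partial}
Let $(\mu_i)_{i\in I}$ be a net of Borel probability measures on a uniform space. It is a \emph{L\'evy net} if $\sup_{f\in H}\mu_i(\vert f-\mu_i(f)\vert)\to0$ for every UEB set $H$. It \emph{concentrates partially} if, for every UEB set $H$ and every $\epsilon>0$, there are Borel sets $A_i$ with $\liminf_i\mu_i(A_i)>0$ and
\[
\sup\nolimits_{f\in H}\,\inf\nolimits_{t\in\R}\ \mu_i(\{x\in A_i\mid\vert f(x)-t\vert>\epsilon\})\,\longrightarrow\,0 .
\]
\end{definition}

The first notion agrees with the usual one by~\cite[Lemma~5.4, Proposition~5.5]{Schneider}. On a metric space it suffices to test it on $H=\Lip_1^1(M)$.

\begin{lem}\label{lemma:partial}
Let $\mu_n$ be Borel probability measures on a separable metric space $(M,d)$. If $(M,d,\mu_n)_{n\in\N}$ concentrates to an $mm$-space $X$, then $(\mu_n)_{n\in\N}$ concentrates partially.
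\end{lem}

\begin{proof}
Given $H$ and $\epsilon$, take $\ell$ from Lemma~\ref{lemma:lipschitz} for $\epsilon/3$, and take $p_n$ from Theorem~\ref{theorem:shioya}. Let $O$ be the open ball of radius $\epsilon/(3\ell)$ around a point $x_0\in\spt\mu_X$, and put $A_n\defeq p_n^{-1}(O)$. Then $\liminf_n\mu_n(A_n)\ge\mu_X(O)>0$. By~\eqref{eq:hausdorff} there are $\delta_n\to0$ such that each $f\in H$ admits $f'\in\Lip_\ell^\ell(M)$ and $h\in\Lip_\ell^\ell(X)$ with $\Vert f-f'\Vert_\infty\le\epsilon/3$ and $\mu_n(\vert f'-h\circ p_n\vert)\le\delta_n$. Markov's inequality gives $\mu_n(\{x\in A_n\mid\vert f(x)-h(x_0)\vert>\epsilon\})\le3\delta_n/\epsilon$.
\end{proof}

\section{Convergence to invariance and equicontinuity}\label{section:rigidity}

Topological groups are Hausdorff and carry their right uniformity. We write $\lambda_g(x)\defeq gx$ and $\rho_g(x)\defeq xg$. The bounded uniformly continuous functions on $G$ form the algebra $\mathrm{RUCB}(G)=\mathrm C(\mathrm S(G))$. If $H$ is UEB, then so are $H\circ\lambda_g$ for each $g\in G$, and $\{f\circ\rho_z\mid f\in H,\,z\in G\}$. A net $(\mu_i)_{i\in I}$ \emph{UEB-converges to invariance} if
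\[
\sup\nolimits_{f\in H}\vert\mu_i(f\circ\lambda_g)-\mu_i(f)\vert\longrightarrow0
\]
for all $g\in G$ and all UEB sets $H$. Suppose that $d$ is a compatible right-invariant metric. By Lemma~\ref{lemma:lipschitz}, it then suffices to test $H=\Lip_1^1(G)$, which is condition (A). Since $\Vert f\circ\lambda_g-f\circ\lambda_h\Vert_\infty\le d(g,h)$ for $f\in\Lip_1(G)$, it also suffices to consider $g$ in a dense set. Condition (A) survives right translations of the individual measures, as well as the perturbations of Remark~\ref{remark:perturbation}.

A \emph{$G$-flow} is a non-empty compact Hausdorff space $Y$ with a continuous action of $G$. For $f\in\mathrm C(Y)$ we write $(f\circ g)(y)\defeq f(gy)\eqqcolon f_y(g)$. Measures on flows are regular Borel probability measures.

\begin{lem}\label{lemma:recurrence}
Let $(\mu_i)_{i\in I}$ UEB-converge to invariance over $G$. Let $\theta\colon G\to[0,1]$ be uniformly continuous, with $\limsup_i\sup_{z\in G}\mu_i(\theta\circ\rho_z)>1/k$. Then for all $g_1,\dots,g_k\in G$ there are $z\in G$ and $a\ne b$ such that $\theta(g_az)>0$ and $\theta(g_bz)>0$.
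\end{lem}

\begin{proof}
As $\{\theta\circ\rho_z\mid z\in G\}$ is UEB, there are $i$ and $z$ with $\int\sum_a\theta(g_axz)\,d\mu_i(x)>1$. At some point $x$ the sum exceeds $1$, and there at least two summands are positive.
\end{proof}

The next proposition is the core of the article. As in~\cite{GTW,Pestov10}, we apply concentration to all orbit functions $f_y$ at once and then integrate over $y$. Lemma~\ref{lemma:recurrence} turns the resulting estimate in measure into total boundedness for the supremum norm.

\begin{prop}\label{proposition:key}
Let $G$ be as in Theorem~\ref{theorem:rigidity}, and let $Y$ be a $G$-flow with a fully supported invariant measure $\nu$. Let $F$ be a non-empty subset of the unit ball of $\mathrm C(Y)$ such that the right-invariant pseudo-metric
\[
d_F(g,h)\defeq\sup\nolimits_{f\in F}\Vert f\circ g-f\circ h\Vert_\infty
\]
on $G$ is continuous. Then $(G,d_F)$ is totally bounded.
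\end{prop}

\begin{proof}
Let $(\mu_i)_{i\in I}$ be the given net and let $\epsilon>0$. The set $H\defeq\{f_y\mid f\in F,\,y\in Y\}$ is UEB, as its members are $1$-Lipschitz for $d_F$. Choose $A_i$ according to Definition~\ref{definition:partial}, and let $\alpha_i\to0$ be the quantity displayed there. Put $c\defeq\liminf_i\mu_i(A_i)$ and fix an integer $k>\max\{1,1/c\}$. It suffices to refute the existence of $g_1,\dots,g_k\in G$ with pairwise $d_F$-distances greater than $4\epsilon$.

Suppose they exist. Since $\nu$ has full support, there are a finite set $F_0\subseteq F$ and $\delta>0$ with
\begin{equation}\label{eq:separated}
\sum\nolimits_{f\in F_0}\int\bigl(\vert f(g_ay)-f(g_by)\vert-4\epsilon\bigr)_+\,d\nu(y)\,\ge\,2\delta\qquad(a\ne b).
\end{equation}
Define uniformly continuous functions on $G$ by
\[
\Delta(g)\defeq\sum\nolimits_{f\in F_0}\int\bigl(\vert f(gy)-f(y)\vert-2\epsilon\bigr)_+\,d\nu(y),\qquad\theta\defeq(1-\Delta/\delta)_+ .
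\]
For all $f\in F$ and $y\in Y$, the pairs $(x,x')\in A_i\times A_i$ with $\vert f(xy)-f(x'y)\vert>2\epsilon$ form a set of $\mu_i\otimes\mu_i$-measure at most $2\alpha_i$. We may apply Fubini's theorem, because $\mu_i$ is tight and continuous functions on a product of compact spaces are product measurable. Using the invariance of $\nu$, we get
\[
\iint_{A_i\times A_i}\Delta(xx'^{-1})\,d\mu_i\,d\mu_i=\sum_{f\in F_0}\int\iint_{A_i\times A_i}\bigl(\vert f(xy)-f(x'y)\vert-2\epsilon\bigr)_+\,d\mu_i\,d\mu_i\,d\nu\le4\vert F_0\vert\alpha_i .
\]
Consequently,
\[
\mu_i(A_i)\,\sup\nolimits_{z\in G}\mu_i(\theta\circ\rho_z)\,\ge\iint_{A_i\times A_i}\theta(xx'^{-1})\,d\mu_i\,d\mu_i\,\ge\,\mu_i(A_i)^2-4\vert F_0\vert\alpha_i/\delta ,
\]
and so $\liminf_i\sup_z\mu_i(\theta\circ\rho_z)\ge c>1/k$. Lemma~\ref{lemma:recurrence} yields $z\in G$ and $a\ne b$ with $\Delta(g_az)<\delta$ and $\Delta(g_bz)<\delta$. Substitute $zy$ for $y$ in~\eqref{eq:separated}. By the triangle inequality, the left-hand side is at most $\Delta(g_az)+\Delta(g_bz)<2\delta$, a contradiction.
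\end{proof}

For a group $G$ with a compatible right-invariant metric $d$, and for $k,l\in K\defeq\mathrm bG$, we put
\begin{equation}\label{eq:dK}
L\defeq\{f\in\mathrm C(K)\mid f\circ\pi\in\Lip_1(G)\},\qquad d_K(k,l)\defeq\sup\nolimits_{f\in L}\vert f(k)-f(l)\vert\in[0,\infty].
\end{equation}

\begin{lem}\label{lemma:dK}
Let $G$ be as in Theorem~\ref{theorem:rigidity}, with a compatible right-invariant metric $d$. Then $d_K$ is a compatible right-invariant metric on $K$, and for every $r>0$ the open balls satisfy $B_{d_K}(e,r)\subseteq\overline{\pi(B_d(e,r))}$.
\end{lem}

\begin{proof}
The set $L$ is closed in $\mathrm C(K)$ and stable under right translation by $\pi(G)$, hence by $K$. So $d_K$ is right-invariant. It is lower semi-continuous, and $d_K(\pi(g),\pi(h))\le d(g,h)$. Apply Proposition~\ref{proposition:key} to $Y=K$ and $F=\{f\in L\mid\Vert f\Vert_\infty\le1\}$, for which $d_F(g,h)=\min\{2,d_K(\pi(g),\pi(h))\}$. It shows that, for each $\epsilon>0$, finitely many closed $d_K$-balls of radius $\epsilon$ cover $\pi(G)$. These balls are closed in $K$, so they cover $K$, and one of them has an interior point. By right invariance, the closed ball of radius $2\epsilon$ around $e$ is a neighbourhood of $e$. Hence $d_K$ is finite and continuous.

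Let $k\in K$ lie outside $C\defeq\overline{\pi(B_d(e,r))}$. Choose a continuous function $u\colon K\to[0,r]$ with $u(k)=0$ and $u\vert_C=r$, and put
\[
f(l)\defeq\inf\nolimits_{g\in G}\ u(\pi(g)l)+d(g,e)\qquad(l\in K).
\]
The left translates of $u$ are equicontinuous, so $f$ is continuous. Also $f(\pi(x))=\inf_{y\in G}u(\pi(y))+d(y,x)$, so $f\in L$. As $f(k)=0$ and $f(e)\ge r$, we obtain $d_K(k,e)\ge r$. This proves the inclusion. By continuity of $\pi$, the inclusion implies that $d_K$ separates points. Finally, a continuous metric on a compact space is compatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:rigidity}]
(1) Let $Y$ be the support in question. For $f$ in the unit ball of $\mathrm C(Y)$, the pseudo-metric $d_{\{f\}}$ is continuous because $Y$ is compact. By Proposition~\ref{proposition:key}, the set $\{f\circ g\mid g\in G\}$ is totally bounded, hence equicontinuous. Thus $Y$ is an equicontinuous flow. The closure of $G$ in the homeomorphism group of $Y$ is then a compact group~\cite[Chapter~3]{Auslander}, and (1) follows from the universal property of $\mathrm bG$.

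(2) Any weak-$*$ cluster point of the net is an invariant mean on $\mathrm{RUCB}(G)$. Hence every $G$-flow has an invariant measure, and by (1) it receives a continuous equivariant map from the minimal flow $\mathrm bG$.

(3) The first statement follows from Lemma~\ref{lemma:dK}. That lemma also shows that $\overline{\pi(V)}$ has non-empty interior for every non-empty open set $V\subseteq G$. So preimages under $\pi$ of closed nowhere dense sets are nowhere dense. If $G$ is Polish, it follows that $\pi(G)$ is not meagre. A continuous homomorphism of Polish groups with non-meagre image is open~\cite[Theorem~1.2.6]{BeckerKechris}. Being open and dense, the subgroup $\pi(G)$ equals $\mathrm bG$.
\end{proof}

\section{The structure of the limit}\label{section:structure}

Let $G$ be second-countable with a compatible right-invariant metric $d$, let $(\mu_n)_{n\in\N}$ satisfy (A), and let $\mathcal F$ be a non-principal ultrafilter on $\N$. Denote by $\mathcal A$ the Banach algebra of all sequences $\bff=(f_n)_{n\in\N}$ of functions on $G$ such that $\{f_n\mid n\in\N\}$ is UEB. Then $\mathcal A=\mathrm C(\Omega)$, where $\Omega$ is the Samuel compactification of the uniform disjoint union of countably many copies of $G$. The formula $\bff\circ g\defeq(f_n\circ\lambda_g)_{n\in\N}$ is norm-continuous in $g$, so it makes $\Omega$ a $G$-flow. By (A), the functional
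\begin{equation}\label{eq:mubar}
\bar\mu(\bff)\defeq\lim\nolimits_{n\to\mathcal F}\mu_n(f_n)
\end{equation}
defines an invariant measure $\bar\mu$ on $\Omega$.

The following lemma adapts the operator $\Phi$ from the proof of~\cite[Theorem~1.1]{Schneider} to sequences of functions and to non-compact limits.

\begin{lem}\label{lemma:Phi}
Assume \textnormal{(B)}, and let $p_n\colon G\to X$ be as in Theorem~\ref{theorem:shioya}. For every $\bff\in\mathcal A$ there is a unique bounded continuous function $\Phi(\bff)$ on $X$ with
\[
\lim\nolimits_{n\to\mathcal F}\mu_n(\vert f_n-\Phi(\bff)\circ p_n\vert)=0 .
\]
The map $\Phi$ is a unital algebra homomorphism, $\mu_X(\Phi(\bff))=\bar\mu(\bff)$, and $\Phi$ maps $\Lip_\ell^r(G)^\N$ onto $\Lip_\ell^r(X)$ for all $\ell,r>0$.
\end{lem}

\begin{proof}
Consider the pairs $(\bff,h)$, with $h$ bounded and continuous on $X$, such that $\lim_{\mathcal F}\mu_n(\vert f_n-h\circ p_n\vert)=0$. They form a closed unital algebra. For such a pair, weak convergence gives $\mu_X(h)=\bar\mu(\bff)$ and
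\[
\mu_X\bigl((\vert h\vert-\Vert\bff\Vert)_+\bigr)=\lim\nolimits_{\mathcal F}\mu_n\bigl((\vert h\circ p_n\vert-\Vert\bff\Vert)_+\bigr)=0 .
\]
As $\mu_X$ has full support, $\Vert h\Vert_\infty\le\Vert\bff\Vert$. So the pairs form the graph of a contractive homomorphism $\Phi$ defined on a closed subalgebra of $\mathcal A$.

Let $\bff\in\Lip_\ell^r(G)^\N$. By~\eqref{eq:hausdorff}, there are $h_n\in\Lip_\ell^r(X)$ with $\mu_n(\vert f_n-h_n\circ p_n\vert)\to0$. Let $h\in\Lip_\ell^r(X)$ be their pointwise limit along $\mathcal F$. The convergence is uniform on compact sets and $\mu_X$ is tight, so $\lim_{\mathcal F}\mu_X(\vert h_n-h\vert)=0$. Since $\vert h_n-h\vert\in\Lip_{2\ell}^{2r}(X)$ and $d_{\mathrm{MT}}((p_n)_*(\mu_n),\mu_X)\to0$, also $\lim_{\mathcal F}\mu_n(\vert h_n-h\vert\circ p_n)=0$. Hence $\Phi(\bff)=h$. By Lemma~\ref{lemma:lipschitz}, the domain of $\Phi$ is therefore all of $\mathcal A$. The surjectivity statement is immediate from~\eqref{eq:hausdorff}.
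\end{proof}

To embed $X$ into $\mathrm S(G)$ we will move the supports apart, as in~\cite{Schneider}. This relies on the following consequence of a theorem of Uspenskij and Solecki.

\begin{lem}[{\cite[Corollary~4.3]{Schneider}}]\label{lemma:apart}
If $G$ is not precompact, then there is a neighbourhood $U$ of $e$ such that, for any compact sets $C_n\subseteq G$ $(n\in\N)$, there are $g_n\in G$ making the sets $UC_ng_n$ pairwise disjoint.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theorem:structure}]
By Remark~\ref{remark:perturbation}, we may assume that every $\mu_n$ is finitely supported. Right translations preserve (A) and (B). So, if $G$ is not precompact, Lemma~\ref{lemma:apart} lets us assume in addition that the supports are pairwise at distance at least some $\delta>0$. By Lemma~\ref{lemma:partial}, Theorem~\ref{theorem:rigidity} applies, and (1) follows. Let $d_K$ be the metric of Lemma~\ref{lemma:dK}.

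We first place $X$ inside $\Omega$. Define a continuous map $\iota\colon X\to\Omega$ by $\bff(\iota(x))\defeq\Phi(\bff)(x)$. Let $\mathcal L$ be the set of uniformly bounded sequences in $\Lip_1(G)$. Following the topometric approach of~\cite{BMT}, put
\[
\partial(\omega,\omega')\defeq\sup\nolimits_{\bff\in\mathcal L}\vert\bff(\omega)-\bff(\omega')\vert\in[0,\infty]\qquad(\omega,\omega'\in\Omega).
\]
The span of $\mathcal L$ is dense in $\mathcal A$, so $\partial$ is an extended metric. By Lemma~\ref{lemma:Phi}, $\Phi(\mathcal L)$ is the set of all bounded $1$-Lipschitz functions on $X$. Hence $\iota$ is a topological embedding, and it is isometric from $d_X$ to $\partial$. Since $X$ is complete, $\iota(X)$ is $\partial$-closed. The measure $\iota_*(\mu_X)$ is regular because $\mu_X$ is tight, so it equals $\bar\mu$. It follows that $\iota(X)\subseteq Y\defeq\spt\bar\mu$. By Theorem~\ref{theorem:rigidity}(1), $K$ acts continuously on $Y$. This action preserves $\bar\mu$, since the dense subgroup $\pi(G)$ does.

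Next we show that $\iota(X)$ is $G$-invariant. Let $g\in G$ and $\epsilon>0$. Applying Lemma~\ref{lemma:lipschitz} to $\Lip_1^1(G)\circ\lambda_g$, we find $\ell$ with
\[
\min\{2,\partial(g\omega,g\omega')\}\le\ell\,\partial(\omega,\omega')+2\epsilon\qquad(\omega,\omega'\in\Omega).
\]
So $g$ is $\partial$-continuous, and $X_g\defeq\{x\in X\mid g\iota(x)\in\iota(X)\}$ is closed in $X$. Let $C\subseteq X$ be $\sigma$-compact with $\mu_X(C)=1$. Then $\bar\mu(g^{-1}\iota(C))=\bar\mu(\iota(C))=1$, whence $\mu_X(X_g)=1$. By full support, $X_g=X$.

Let $q\colon\Omega\to K$ be the continuous map dual to the homomorphism $\mathrm C(K)\to\mathcal A$, $f\mapsto(f\circ\pi)_{n\in\N}$. It is $G$-equivariant, hence $K$-equivariant on $Y$. By~\eqref{eq:dK}, it is $1$-Lipschitz from $\partial$ to $d_K$. Moreover, for $\bff\in\mathcal L$ and $y\in Y$, the function $k\mapsto\bff(ky)$ belongs to $L$, because $\Vert\bff\circ g-\bff\circ h\Vert\le d(g,h)$. Therefore
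\begin{equation}\label{eq:orbits}
d_K(k,l)=d_K(kq(y),lq(y))\le\partial(ky,ly)\le d_K(k,l)\qquad(k,l\in K,\ y\in Y).
\end{equation}
As $\pi(G)$ is $d_K$-dense in $K$ and $\iota(X)$ is $\partial$-closed, $\iota(X)$ is $K$-invariant.

Identify $X$ with $\iota(X)$, and put $Z\defeq\{x\in X\mid q(x)=e\}$ and $\Theta(k,z)\defeq kz$. The map $\Theta\colon K\times Z\to X$ is continuous, with continuous inverse $x\mapsto(q(x),q(x)^{-1}x)$. The measure on $K\times Z$ corresponding to $\mu_X$ is invariant under left translations of the first factor, so it has the form $m_K\otimes\zeta$. Together with~\eqref{eq:orbits}, this proves (2).

For (3), view $\mathrm{RUCB}(G)$ as the algebra of constant sequences in $\mathcal A$. Let $\psi$ be the restriction to $X$ of the dual map $\Omega\to\mathrm S(G)$. It is continuous and equivariant, and $\psi(x)(f)=\Phi(f)(x)$. To see that $\psi$ is an embedding, it suffices to write an arbitrary $h\in\Lip_\ell^r(X)$ as $\Phi(f)$ with $f\in\mathrm{RUCB}(G)$. Choose $\bff\in\Lip_\ell^r(G)^\N$ with $\Phi(\bff)=h$. If $G$ is precompact, then $(G,d)$ is totally bounded, so $f_n$ converges uniformly along $\mathcal F$ to some $f\in\Lip_\ell^r(G)$. Otherwise, the function equal to $f_n$ on $\spt\mu_n$ for each $n$ is $\max\{\ell,2r/\delta\}$-Lipschitz, and we extend it to a bounded Lipschitz function $f$ on $G$. In both cases $\lim_{\mathcal F}\mu_n(\vert f-f_n\vert)=0$, so $\Phi(f)=h$.
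\end{proof}

\section{Compact extensions}\label{section:converse}

Let $N$ be a closed normal subgroup of a group $G$ with a compatible right-invariant metric $d$. Recall that $\bar d(xN,yN)\defeq\inf_{g\in N}d(x,yg)$ is a compatible right-invariant metric on $G/N$. The following construction is in the spirit of~\cite[Section~7]{GiordanoPestov}, but requires neither compact subgroups nor a splitting of the extension.

\begin{prop}\label{proposition:extension}
Let $G$ be Polish, and let $N$ be as in Theorem~\ref{theorem:groups}$(4)$. Then some sequence satisfying \textnormal{(A)} concentrates to $(G/N,\bar d,m_{G/N})$.
\end{prop}

\begin{proof}
Let $p\colon G\to Q\defeq G/N$ be the quotient map, and let $(\nu_j)_{j\in\N}$ be the given sequence on $N$. Put $R\defeq\diam Q+2$ and $H\defeq\Lip_1^R(G)$. We claim that, for every finite non-empty $F\subseteq G$ and every $\delta>0$, there is $j$ with
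\begin{equation}\label{eq:claim}
\forall f\in H\ \exists h\in\Lip_1(Q)\ \forall s\in F\colon\qquad\int\vert f(sx)-h(p(s))\vert\,d\nu_j(x)\le\delta .
\end{equation}
Put $P_jf(s)\defeq\int f(sx)\,d\nu_j(x)$, and note that $P_jf\in\Lip_1(G)$. For $s,t\in F$, pick $g_{st}\in N$ with $d(s,tg_{st})\le\bar d(p(s),p(t))+\delta/4$. Each set $H\circ\lambda_t$ restricts to a UEB set on $N$. So for large $j$, all $f\in H$ and all $s,t\in F$,
\[
\vert P_jf(tg_{st})-P_jf(t)\vert\le\tfrac\delta4,\qquad\int\vert f(sx)-P_jf(s)\vert\,d\nu_j(x)\le\tfrac\delta2 .
\]
The first inequality gives $P_jf(s)\le P_jf(t)+\bar d(p(s),p(t))+\delta/2$. Thus $h(k)\defeq\min_{t\in F}P_jf(t)+\bar d(k,p(t))$ satisfies $\vert h(p(s))-P_jf(s)\vert\le\delta/2$ for $s\in F$, and~\eqref{eq:claim} follows.

Choose finitely supported probability measures $\sigma_n$ on $G$ with $p_*(\sigma_n)\to m_Q$ weakly. Choose an increasing sequence of finite sets $E_n\ni e$ with dense union in $G$. Take $j_n$ from the claim for $F=E_n\spt\sigma_n$ and $\delta=1/n$, and define
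\[
\mu_n\defeq\sum\nolimits_s\sigma_n(\{s\})\,(\lambda_s)_*(\nu_{j_n}).
\]
Then $p_*(\mu_n)=p_*(\sigma_n)$, and
\begin{equation}\label{eq:approx}
\forall f\in H\ \exists h\in\Lip_1(Q)\ \forall g\in E_n\colon\qquad\mu_n(\vert f-h\circ p\vert\circ\lambda_g)\le\tfrac1n .
\end{equation}
For fixed $g$, the functions $h\circ\lambda_{p(g)}-h$ with $h\in\Lip_1(Q)$ form a UEB set and have Haar integral $0$. So their integrals against $p_*(\mu_n)$ tend to $0$ uniformly. With~\eqref{eq:approx}, this gives (A).

It remains to verify the criterion of Theorem~\ref{theorem:shioya} for $p_n=p$. Clearly $\Lip_1(Q)\circ p\subseteq\Lip_1(G)$. Let $n\ge5$ and $f\in\Lip_1(G)$. After subtracting a constant, we may assume that $0$ is a $\mu_n$-median of $f$. Let $f'$ be the truncation of $f$ at $\pm R$, and choose $h$ for $f'$ by~\eqref{eq:approx}. The set $C\defeq\{\vert f'-h\circ p\vert\le n^{-1/2}\}$ has measure at least $1-n^{-1/2}>\frac12$, so it meets both $\{f'\ge0\}$ and $\{f'\le0\}$. Hence $\Vert h\Vert_\infty\le\diam Q+\frac12$. On $C$ we therefore have $\vert f'\vert<R$, and so $f=f'$. It follows that $\mathrm{me}_{\mu_n}(f,h\circ p)\le n^{-1/2}$.
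\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:groups}]
The implication (3)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(1) is Lemma~\ref{lemma:partial}, and (4)$\Rightarrow$(2) follows from Proposition~\ref{proposition:extension}. Assume that $(\mu_n)_{n\in\N}$ is as in (1), and put $N\defeq\ker\pi$. Measures on Polish spaces are tight, so $G/N\cong\mathrm bG$ by Theorem~\ref{theorem:rigidity}(3). We will prove (4) for this $N$. Then (3) follows from Proposition~\ref{proposition:extension}.

Let $H\defeq\Lip_1^1(G)$. We first observe that
\begin{equation}\label{eq:kernel}
\sup\nolimits_{f\in H}\mu_n(\vert f\circ\lambda_g-f\vert)\longrightarrow0\qquad(g\in N).
\end{equation}
Otherwise, there would be $\bff\in H^\N$ and a non-principal ultrafilter for which the measure in~\eqref{eq:mubar} satisfies $\bar\mu(\vert\bff\circ g-\bff\vert)>0$. But $N$ acts trivially on $\spt\bar\mu$, by Theorem~\ref{theorem:rigidity}(1).

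Let $g_1,g_2,\dots$ be dense in $N$. For $j\ge1$, take sets $A_n$ from Definition~\ref{definition:partial} for $H$ and $\epsilon=1/j$. Their measures are eventually bounded away from $0$. So, by~\eqref{eq:kernel}, for large $n$ the conditional measure $\nu_j\defeq\mu_n(\,\cdot\mid A_n)$ satisfies
\begin{equation}\label{eq:conditional}
\nu_j(\vert f\circ\lambda_{g_a}-f\vert)\le\tfrac1j,\qquad\nu_j(\vert f-\nu_j(f)\vert)\le\tfrac6j\qquad(f\in H,\ a\le j).
\end{equation}
In particular, $(\nu_j)_j$ is a L\'evy sequence on $G$. If $S$ is a finite $\epsilon$-net in $G/N$, then $\bar d(k,l)\le2\epsilon+\sum_{s\in S}\vert\bar d(k,s)-\bar d(l,s)\vert$ for all $k,l$. Hence $\iint\bar d(xN,yN)\,d\nu_j(x)\,d\nu_j(y)\to0$, and there are $y_j\in G$ with $\int\bar d(xN,y_jN)\,d\nu_j(x)\to0$. Translating $\nu_j$ on the right by $y_j^{-1}$ preserves~\eqref{eq:conditional}. So we may assume that $\int d(x,N)\,d\nu_j(x)\to0$.

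Let $r_j(x)$ be the first $g_a$ with $d(x,g_a)<d(x,N)+1/j$. Every function in $\Lip_1^1(N)$ extends to a member of $H$. Apply Remark~\ref{remark:perturbation} to the sets $H$ and $H\circ\lambda_{g_a}$. Together with~\eqref{eq:conditional}, it shows that $((r_j)_*(\nu_j))_j$ is a L\'evy sequence on $N$ which converges to invariance under every $g_a$, and hence under $N$.
\end{proof}

\section{Sharpness}\label{section:sharpness}

Every Polish space has a complete compatible metric bounded by $\frac12$. The next result therefore shows that all spaces permitted by Theorem~\ref{theorem:structure} arise, including the non-compact ones.

\begin{prop}\label{proposition:all.limits}
Let $K$ be a compact group with a compatible right-invariant metric, and let $(Z,d_Z,\zeta)$ be an $mm$-space of diameter at most $\frac12$. Then there are a Polish group $G$ with $\mathrm bG=K$, a compatible right-invariant metric on $G$, and a sequence satisfying \textnormal{(A)} that concentrates to $K\times Z$, with the sum metric and the measure $m_K\otimes\zeta$.
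\end{prop}

\begin{proof}
Embed $Z$ isometrically into a separable Banach space $B$. Let $N\defeq L^0([0,1],B)$, with the metric $d_0(u,v)\defeq\int_0^1\min\{1,\Vert u(t)-v(t)\Vert\}\,dt$. By~\cite[Theorem~1.1 and its proof]{PestovSchneider}, $N$ is extremely amenable and carries a L\'evy net UEB-converging to invariance. Since $N$ is separable, we can extract a sequence $(\nu_n)_n$ with these properties. By Remark~\ref{remark:perturbation}, we may assume that each $\nu_n$ is supported on finitely many dyadic step functions.

Give $G\defeq K\times N$ the sum metric. Then $\mathrm bG=K$. Let $\tau_n$ be a Rademacher function finer than all members of $\spt\nu_n$. Let $\mu_n$ be the image of $m_K\otimes\nu_n\otimes\zeta$ under $(k,s,z)\mapsto(k,s+\tau_nz)$. It is the product of $m_K$ with an average of translates of $\nu_n$, so (A) holds.

For $a,v\in B$ with $\Vert v\Vert\le\frac12$, we have $\min\{1,\Vert a+v\Vert\}+\min\{1,\Vert a-v\Vert\}\ge2\Vert v\Vert$. Hence
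\[
d_0(s+\tau_nz,s'+\tau_nz')\ge d_Z(z,z')\qquad(s,s'\in\spt\nu_n,\ z,z'\in Z),
\]
with equality for $s=s'$. So $p_n(k,s+\tau_nz)\defeq(k,z)$ is a well-defined $1$-Lipschitz map on a closed set of full measure, and it sends $\mu_n$ to $m_K\otimes\zeta$. For $h\in\Lip_1(K\times Z)$, the function $h\circ p_n$ thus agrees almost everywhere with a member of $\Lip_1(G)$. Conversely, for $f\in\Lip_1(G)$, the function $h(k,z)\defeq\int f(k,s+\tau_nz)\,d\nu_n(s)$ is $1$-Lipschitz. By the L\'evy property, $\mu_n(\vert f-h\circ p_n\vert)\to0$ uniformly in $f$. Now apply Theorem~\ref{theorem:shioya}.
\end{proof}

The observable distance is not complete. For Cauchy sequences, a measure-theoretic form of rigidity persists.

\begin{prop}\label{proposition:cauchy}
In Theorem~\ref{theorem:structure}, replace \textnormal{(B)} by the assumption that $(G,d,\mu_n)_{n\in\N}$ is $d_{\mathrm{conc}}$-Cauchy. Then every invariant measure $\nu$ on a $G$-flow $Y$ has discrete spectrum, that is, $\{f\circ g\mid g\in G\}$ is totally bounded in $L^1(\nu)$ for each $f\in\mathrm C(Y)$.
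\end{prop}

\begin{proof}
We may assume that all $\mu_n$ are finitely supported. Let $\epsilon>0$, and put $\Delta(g)\defeq\Vert f\circ g-f\Vert_{L^1(\nu)}$ and $\theta\defeq(1-\Delta/(4\epsilon))_+$. By Lemma~\ref{lemma:lipschitz} and the Cauchy property, there is $n_0$ with the following property. For each $n\ge n_0$, there are parametrizations $\phi$ of $\mu_n$ and $\chi$ of $\mu_{n_0}$ such that every $f_y\circ\phi$ is within $L^1$-distance $\epsilon$ of a function of $\chi$. Let $P_1,\dots,P_k$ be the non-null fibres of $\chi$, so that $k=\vert\spt\mu_{n_0}\vert$. Then
\[
\sum\nolimits_j\frac1{\vert P_j\vert}\iint_{P_j\times P_j}\vert f(\phi(s)y)-f(\phi(t)y)\vert\,ds\,dt\le2\epsilon\qquad(y\in Y).
\]
Integrating over $y$, we obtain
\[
k\,\sup\nolimits_z\mu_n(\theta\circ\rho_z)\ge\sum\nolimits_j\frac1{\vert P_j\vert}\iint_{P_j\times P_j}\theta(\phi(s)\phi(t)^{-1})\,ds\,dt\ge\tfrac12 .
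\]
By Lemma~\ref{lemma:recurrence}, among any $2k+1$ elements of $G$ there are two, $g_a$ and $g_b$, such that $\Vert f\circ g_a-f\circ g_b\Vert_{L^1(\nu)}\le\Delta(g_az)+\Delta(g_bz)<8\epsilon$ for some $z\in G$.
\end{proof}

The topological conclusion does not persist. The following example is modelled on the products of spheres of growing dimension in~\cite[Chapter~7]{Shioya}.

\begin{exmpl}\label{example:cauchy}
Let $Q_j\defeq\F_2^{2^j}$, with the normalized Hamming metric $d_j$. Let $G$ be the Polish group $\{x\in\prod_{j\ge1}Q_j\mid d_j(x_j,0)\to0\}$, with the supremum metric. The finite subgroups $G_n\defeq Q_1\times\dots\times Q_n$ have dense union, so their Haar measures satisfy (A). Let $n>m$ and $f\in\Lip_1(G_n)$. Averaging $f$ over $Q_{m+1}\times\dots\times Q_n$ gives a member of $\Lip_1(G_m)$. By the Efron--Stein inequality, its squared $L^2$-distance from $f$ is at most $\sum_{j>m}2^j4^{-j}=2^{-m}$. Hence $d_{\mathrm{conc}}(G_n,G_m)\le2^{-m/3}$, and the sequence is Cauchy.

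The kernel of a continuous character of $G$ is open, so it contains $Q_j$ for all large $j$. Thus $\mathrm bG=\prod_jQ_j$. The $G$-orbits in $\mathrm bG$ are the cosets of a proper subgroup, so none is comeagre. A metrizable universal minimal flow of a Polish group has a comeagre orbit~\cite{BMT}. Therefore $\mathrm bG$ is not the universal minimal flow of $G$.
\end{exmpl}

\section{Whirly amenability without concentration}\label{section:exotic}

A whirly amenable group has trivial Bohr compactification and satisfies all conclusions of Theorem~\ref{theorem:rigidity}. By Theorem~\ref{theorem:groups}, a Polish group of this kind admits a sequence with (A) and (B) only if it admits a L\'evy sequence with (A).

\begin{remark}\label{remark:homeo}
The group $\mathrm{Homeo}_+[0,1]$ is whirly amenable by results of Pestov and Megrelishvili, see~\cite[Section~3]{Pestov10}. The supremum metric on it is right-invariant, and all evaluations $x\mapsto x(t)$ are $1$-Lipschitz. Given a L\'evy net $(\mu_i)_{i\in I}$, choose $t_i$ with $\int x(t_i)\,d\mu_i(x)=\frac12$. Then $\int x(t_i)^2\,d\mu_i(x)\to\frac14$. So the net does not converge to invariance under the homeomorphism $t\mapsto t^2$.
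\end{remark}

This argument has no counterpart for abelian groups. We construct the group of Theorem~\ref{theorem:exotic} as a tower of finite extensions. Each has a spectral gap relative to the previous stage, but splits over any set on which a measure could concentrate. The idea was suggested by the relative expanders of Arzhantseva and Tessera~\cite{ArzhantsevaTessera}. The local splitting is the device used by Grigoriev~\cite{Grigoriev} and Schoenebeck~\cite{Schoenebeck} for systems of linear equations over $\F_2$.

For a finite set $\Lambda$, we identify $\F_2^\Lambda$ with the power set of $\Lambda$, so that $\vert y+y'\vert$ is the Hamming distance.

\begin{lem}\label{lemma:cube}
For every integer $D\ge1$ and every $\eta\in(0,1)$, there is an integer $W\ge D$ with the following property. For any finite set $\Lambda$ and any probability measure $\nu$ on $\F_2^\Lambda$, there are subsets of $\F_2^\Lambda$, pairwise at distance at least $D$ and of total measure at least $1-\eta$, each of which has measure at most $\frac12$ or diameter at most $W$.
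\end{lem}

\begin{proof}
Choose integers $T\ge2D/\eta$ and $R\ge(8T/\eta)^2$, and put $W\defeq2R$. For independent random signs $(\xi_v)_{v\in\Lambda}$, let $f(y)\defeq\sum_{v\in y}\xi_v$. This function is $1$-Lipschitz. If $\vert y+y'\vert>R$, then $f(y)-f(y')$ is a sum of more than $R$ independent signs, so it takes each value with probability at most $R^{-1/2}$. We can thus fix the signs so that
\[
(\nu\otimes\nu)(\{(y,y')\mid\vert y+y'\vert>R,\ \vert f(y)-f(y')\vert<T\})\le2TR^{-1/2}\le\eta/4 .
\]
By averaging over $c\in\{0,\dots,T-1\}$, we find $c$ such that the sets $f^{-1}([c+aT,\,c+(a+1)T-D))$, $a\in\mathbb Z$, have total measure at least $1-D/T\ge1-\eta/2$. They are pairwise at distance at least $D$. If one of them, say $P$, has measure greater than $\frac12$, then some $y_0\in P$ satisfies $\nu(\{y\in P\mid\vert y+y_0\vert>R\})\le\eta/2$. Replace $P$ by $\{y\in P\mid\vert y+y_0\vert\le R\}$.
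\end{proof}

\begin{lem}\label{lemma:hypergraph}
Let $B$ be a finite $\F_2$-vector space and let $T\in\N$. There are a finite set $\Lambda$, a non-empty set $E$ of $3$-element subsets of $\Lambda$, and a map $w\colon E\to B$ such that
\begin{itemize}[leftmargin=11mm]
\item[$(1)$] the sum $\Sigma J\defeq\sum_{a\in J}a\in\F_2^\Lambda$ satisfies $\vert\Sigma J\vert\ge\vert J\vert$ for all $J\subseteq E$ with $\vert J\vert\le T$,
\item[$(2)$] each character of $B\oplus\F_2^\Lambda$ that is non-trivial on $B$ equals $-1$ at $(w(a),a)$ for at least a quarter of all $a\in E$.
\end{itemize}
\end{lem}

\begin{proof}
Put $C\defeq100\vert B\vert$, and select each triple in a large set $\Lambda$ independently with probability $C\vert\Lambda\vert^{-2}$. The expected number of triples is asymptotic to $C\vert\Lambda\vert/6$. The expected number of cycles through $t$ triples in the incidence graph is at most $C^t$. Deleting one triple from each cycle with $t\le T$, we obtain a set $E$ without such cycles and with $\vert E\vert\ge8\vert B\vert\vert\Lambda\vert$.

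Suppose that $J\subseteq E$, with $\vert J\vert\le T$, covers $v$ points, of which $v_1$ are covered exactly once. Its incidence graph is a forest, so $3\vert J\vert\le\vert J\vert+v$. Also $v_1+2(v-v_1)\le3\vert J\vert$. Hence $\vert\Sigma J\vert\ge v_1\ge2v-3\vert J\vert\ge\vert J\vert$, which is (1).

Now choose the values $w(a)$ independently and uniformly. For a character as in (2), its values at the points $(w(a),a)$ are independent uniform signs. By Hoeffding's inequality, it violates (2) with probability at most $e^{-\vert E\vert/8}$. There are at most $\vert B\vert2^{\vert\Lambda\vert}<e^{\vert E\vert/8}$ characters, so some $w$ satisfies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exotic}]
We define finite $\F_2$-vector spaces $G_n$ with group norms $\Vert\cdot\Vert_n\le1$. Let $G_0\defeq\{0,g_0\}$ and $\Vert g_0\Vert_0\defeq1$. For $n\ge1$, take $W_n$ from Lemma~\ref{lemma:cube} with $D=3n$ and $\eta=\eta_n\defeq2^{-n}/10$. Then take $\Lambda_n$, $E_n$ and $w$ from Lemma~\ref{lemma:hypergraph} with $B=G_{n-1}$ and $T=2W_n$. Write $w(J)\defeq\sum_{a\in J}w(a)$. Put $G_n\defeq G_{n-1}\oplus\F_2^{\Lambda_n}$ and
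\[
\Vert(x,y)\Vert_n\defeq\min\bigl(\{1\}\cup\bigl\{\Vert x+w(J)\Vert_{n-1}+\tfrac{\vert J\vert}n\bigm\vert J\subseteq E_n,\ \Sigma J=y\bigr\}\bigr).
\]
This function is subadditive and vanishes only at $0$. It extends $\Vert\cdot\Vert_{n-1}$, because $\Sigma J=0$ forces $J=\emptyset$ or $\vert J\vert>2W_n\ge n$. Let $G$ be the completion of $\bigcup_nG_n$, an abelian Polish group with an invariant metric $d$.

Consider a continuous unitary representation $\tau$ of $G$ and a vector $\xi$. Let $P_n$ be the orthogonal projection onto the $G_n$-fixed vectors. Decomposing $\xi$ according to the characters of $G_n$ and using Lemma~\ref{lemma:hypergraph}(2), we get
\[
\Vert\xi-P_{n-1}\xi\Vert^2\le\frac1{\vert E_n\vert}\sum\nolimits_{a\in E_n}\Vert\tau(w(a),a)\xi-\xi\Vert^2 .
\]
The right-hand side tends to $0$, since $\Vert(w(a),a)\Vert_n\le1/n$. The left-hand side is non-decreasing in $n$, so it vanishes identically. Hence $\tau$ is trivial. Applied to Koopman representations, this shows that invariant measures on $G$-flows are supported on fixed points. Being abelian, $G$ is whirly amenable.

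We now prove the following statement by induction on $n$.
\begin{itemize}[leftmargin=11mm]
\item[$(*)$] For every $g_0$-invariant probability measure $\mu$ on $G_n$, there are subsets of $G_n$, pairwise at distance $1$ and each of measure at most $\frac12$, whose total measure is at least $1-\sum_{j=1}^n\eta_j$.
\end{itemize}
For $n=0$, take the two singletons. For $n\ge1$, apply Lemma~\ref{lemma:cube} to the marginal of $\mu$ on $\F_2^{\Lambda_n}$. Since $\Vert(x,y)\Vert_n<1$ implies $\vert y\vert<3n$, the resulting sets $G_{n-1}\times P$ are pairwise at distance $1$. We are done unless one of them, say $A=G_{n-1}\times P$, has measure greater than $\frac12$. There is at most one such set, and then $\diam P\le W_n$.

Say that $J\subseteq E_n$ \emph{links} $y,y'\in P$ if $\vert J\vert\le W_n$ and $\Sigma J=y+y'$. By Lemma~\ref{lemma:hypergraph}(1), two points have at most one link. Moreover, if $J$ links $y,y'$ and $J'$ links $y',y''$, then the same lemma gives $\vert J\mathbin\triangle J'\vert\le\vert y+y''\vert\le W_n$. So $J\mathbin\triangle J'$ links $y,y''$, and being linked is an equivalence relation on $P$. Fix a point in each class, and let $J_y$ be the link from that point to $y$. Define
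\[
r\colon A\longrightarrow G_{n-1},\qquad(x,y)\longmapsto x+w(J_y).
\]
Suppose that two points $(x,y),(x',y')\in A$ have distance less than $1$. This distance equals $\Vert x+x'+w(J)\Vert_{n-1}+\vert J\vert/n$ for some $J$ with $\Sigma J=y+y'$ and $\vert J\vert<n\le W_n$. Then $J$ links $y,y'$, so $J=J_y\mathbin\triangle J_{y'}$, and $r(x,y)+r(x',y')=x+x'+w(J)$. Hence $r$ is $1$-Lipschitz. It also commutes with translation by $g_0$. Apply the induction hypothesis to $r_*(\mu(\,\cdot\mid A))$, and replace $A$ by the preimages under $r$ of the sets obtained. This proves $(*)$.

The sets in $(*)$ have total measure at least $\frac9{10}$. Collect them one by one until their measure reaches $\frac15$. This produces a set $A'$ with $\frac15\le\mu(A')\le\frac7{10}$, at distance $1$ from a set of measure at least $\frac15$. Testing with $f=d(\cdot,A')$, we see that
\[
v(\mu)\defeq\sup\nolimits_{f\in\Lip_1^1(G)}\iint\vert f(x)-f(x')\vert\,d\mu(x)\,d\mu(x')\ge\tfrac2{25}
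\]
for every $g_0$-invariant probability measure $\mu$ supported on some $G_n$.

Finally, let $\mu$ be any Borel probability measure on $G$ with $d_{\mathrm{MT}}((\lambda_{g_0})_*(\mu),\mu)\le\delta$, where $\delta>0$. Approximate $\mu$ within $\delta/2$ by a measure on some $G_n$, and average the latter over $G_0$. The result is $g_0$-invariant and within $\delta$ of $\mu$. As $v$ is $2$-Lipschitz for $d_{\mathrm{MT}}$, we obtain $v(\mu)\ge\frac2{25}-2\delta$. But $v$ tends to $0$ along every L\'evy net. So no L\'evy net converges to invariance over $G$. The last assertion of the theorem follows from Theorem~\ref{theorem:groups}, since $\ker\pi=G$.
\end{proof}

We close with a question that our results leave open.

\begin{remark}
The group in Proposition~\ref{proposition:all.limits} is constructed to suit the limit. We do not know whether every non-compact Polish group satisfying the conditions of Theorem~\ref{theorem:groups} realizes every Polish space $Z$, up to homeomorphism.
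\end{remark}

\end{document}
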